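\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Volume and cone duality via general points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xiao's formula for the volume of a divisor in terms of movable curves, Gauduchon metrics or balanced metrics. One count of sections vanishing at general points replaces both Fujita approximation and the algebraic Khovanskii-Teissier inequality. The duality between pseudo-effective divisors and movable curves is deduced, not assumed. The balanced metrics are constructed directly by convolution.
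\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq 2$. The growth of the linear systems attached to a divisor $D$ is recorded by its volume
$$\vol(D)=\limsup_{m\to\infty}\frac{h^0(X,mD)}{m^n/n!},$$
which extends to a continuous function on $N^1(X,\mathbb R)$. The closure of the set $\{\vol>0\}$ is the pseudo-effective cone $\mathcal E_{NS}$. On the analytic side, Boucksom \cite{Bou02} attaches to a pseudo-effective $(1,1)$-class $\beta$ the number
$$\vol_{an}(\beta)=\sup_T\int_X T_{ac}^n,$$
where $T$ runs over the closed positive currents in $\beta$ and $T_{ac}$ is the absolutely continuous part. He shows that $\vol_{an}$ extends $\vol$, but we shall not need this.

Xiao \cite{Xia15} recovered $\vol$ from its pairings with any one of three convex cones.
\begin{itemize}
\item The movable cone $\mathcal M_{NS}\subset N_1(X,\mathbb R)$ is generated by the classes $\mu_*(A_1\cdots A_{n-1})$, with $\mu:Y\to X$ a modification and the $A_i$ ample on $Y$. A modification always means a birational morphism of smooth projective varieties.
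\item The balanced cone $\mathcal B\subset H^{n-1,n-1}_{BC}(X,\mathbb R)$ consists of the classes of $d$-closed strictly positive smooth forms.
\item The Gauduchon cone $\mathcal G\subset H^{n-1,n-1}_{A}(X,\mathbb R)$ consists of the classes of $\partial\bar\partial$-closed strictly positive smooth forms.
\end{itemize}
A \emph{test class} for $\mathcal M_{NS}$ is a class $\beta\in N^1(X,\mathbb R)$ with $\vol(\beta)=1$. A test class for $\mathcal B$ or $\mathcal G$ is a pseudo-effective class $\beta\in H^{1,1}_{BC}(X,\mathbb R)$, possibly transcendental, with $\vol_{an}(\beta)=1$. If $\mathcal C$ is one of the three cones, put
$$\mathfrak M(\gamma)=\inf_{\beta\text{ test class}}(\beta\cdot\gamma)^{\frac n{n-1}}\quad(\gamma\in\mathcal C),\qquad
\mathcal C_1=\{\gamma\in\mathcal C:\ \mathfrak M(\gamma)=1\}.$$
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Xia15}}]
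\label{thm main}
Let $\mathcal C$ be $\mathcal M_{NS}$, $\mathcal G$ or $\mathcal B$. Every $\alpha\in N^1(X,\mathbb R)$ satisfies
\begin{equation}
\tag{$\star$}
\vol(\alpha)=\inf_{\gamma\in\mathcal C_1}\max(\alpha\cdot\gamma,0)^n .
\end{equation}
Moreover, $(\star)$ for $\mathcal M_{NS}$ implies $\mathcal E_{NS}^\vee=\overline{\mathcal M}_{NS}$.
\end{theorem}

The proof in \cite{Xia15} uses the duality theorem and the orthogonality estimate of \cite{BDPP13}, Fujita approximation, and a Khovanskii-Teissier inequality drawn from the singular Calabi-Yau theorem. For $\mathcal G$ and $\mathcal B$ it also uses two Hahn-Banach dualities and, following Toma \cite{Tom10}, the theorem of Alessandrini-Bassanelli \cite{AB95} on pulling back positive pluriharmonic currents.

Lehmann and Xiao \cite{LX19} later explained the formula for movable curves as the biduality of a polar transform. That derivation is brief, but it starts from the cone duality and the concavity of $\vol^{1/n}$, which together are equivalent to the formula. Their usual proofs rest on Fujita's theorem, which is obtained from the Hodge index theorem \cite{Fuj94}, from multiplier ideals \cite{DEL00}, or from Okounkov bodies \cite{LM09}. Witt Nystr\"om \cite{WN19} and Tosatti \cite{Tos26} have extended the duality to transcendental classes. They prove the transcendental Morse inequality and then apply the method of \cite{BDPP13}.

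None of these results is used below. Our starting point is a dimension count. Suppose $\vol(D)=1$ and fix $r$ general points. For suitable large $m$, some member of $|mD|$ has multiplicity about $mr^{-1/n}$ at any $r-1$ of the points and misses the remaining one. It cannot contain a curve through that point, so it bounds the degree of every such curve from below. The omitted point costs only $r^{-1/n}$ times a hyperplane class, which is negligible as $r\to\infty$. This one observation gives nef approximations of $D$ together with sharp lower bounds for their mixed intersection numbers. For balanced metrics, we use that a general complete intersection curve meets the exceptional locus of a modification in finitely many points. Smoothing is then needed only in disjoint balls, where convolution is available.

\begin{remark}
Several of the ideas have earlier sources. Leaving out one point goes back to K\"uchle's lower bound for multipoint Seshadri constants of ample line bundles \cite{Kuc96}. Seshadri constants of moving parts were introduced by Nakamaye \cite{Nak03}, and multiplicities at general points are related to $\mathfrak M$ in \cite{LX19}. The perturbation that ends the proof of Proposition \ref{prop optimal} is the idea behind orthogonality in \cite{BDPP13}, arranged as in \cite{BFJ09} and in Boucksom's appendix to \cite{WN19}. Lemma \ref{lemma yau} is the argument of \cite{Dem93,Bou02,Xia15}, with the Monge-Amp\`ere equation solved in the ample class so that the smooth theorem suffices. Our contributions are the use of Lemma \ref{lemma count} in place of Fujita approximation and log-concavity, and the direct proof of Lemma \ref{lemma smoothing}.
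\end{remark}

\section{Characterizing volume by movable curves}

\subsection{Technical preliminaries}

\subsubsection{Standard facts}

For divisor classes, $\xi\leq\eta$ means that $\eta-\xi$ is the class of an effective $\mathbb R$-divisor. A class and its pull-back under a modification are denoted by the same letter. Besides Hironaka's resolution of singularities, we use two textbook facts.

\begin{enumerate}
\item[(F1)] Nef classes are limits of ample classes (Kleiman; see \cite[\S1.4]{Laz04}). Hence a product of $n-1$ nef classes is non-negative on nef classes and on effective classes. It follows that a product of $n$ nef classes is monotone in each factor for $\leq$.
\item[(F2)] The volume is continuous on $N^1(X,\mathbb R)$, homogeneous of degree $n$, monotone for $\leq$, and invariant under pull-back by modifications (see \cite[\S2.2.C]{Laz04}).
\end{enumerate}

We also need Siu's inequality \cite[Theorem 2.2.15]{Laz04}, and we recall its proof.

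\begin{lemma}
\label{lemma siu}
If $P,Q$ are nef classes on a smooth projective $n$-fold $Y$, then $\vol(P-Q)\geq P^n-nP^{n-1}\cdot Q$.
\end{lemma}

\begin{proof}
By continuity and homogeneity we may take $P,Q$ to be very ample divisors. Choose $m$ members of $|Q|$, no two with a common component. Vanishing on one of them imposes $c_m=h^0(mP)-h^0(mP-Q)$ conditions on the sections of $mP$, so
$$h^0(mP-mQ)\geq h^0(mP)-mc_m .$$
For large $m$, the numbers $h^0(mP)$ and $c_m$ are the Hilbert polynomials of $Y$ and of a member of $|Q|$. Their leading terms are $P^n\,m^n/n!$ and $(P^{n-1}\cdot Q)\,m^{n-1}/(n-1)!$.
\end{proof}

\subsubsection{Positivity at general points}

For an integer $r\geq1$ put $\varepsilon_r=(r+1)^{-1/n}$. Thus $\varepsilon_r\to0$, while $r\varepsilon_r^n=r/(r+1)$ increases to $1$.

\begin{definition}
A divisor class $A$ on a smooth projective $n$-fold $Y$ is \emph{$r$-positive} if, for all $(x_1,\dots,x_r)$ in a dense Zariski open subset of $Y^r$, every irreducible curve $C\subset Y$ satisfies
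\begin{equation}
\label{eq positive}
A\cdot C\geq\varepsilon_r\sum_{i=1}^r\mult_{x_i}C .
\end{equation}
\end{definition}

An $r$-positive class is nef. It stays $r$-positive on any modification, since the points can be taken where the modification is an isomorphism. If $A$ and $B$ are both $r$-positive, then
\begin{equation}
\label{eq mixed}
B\cdot A^{n-1}\geq\frac r{r+1}.
\end{equation}
Indeed, blow up $r$ general points and let $E$ be the sum of the exceptional divisors. The classes $A-\varepsilon_rE$ and $B-\varepsilon_rE$ are non-negative on strict transforms of curves by \eqref{eq positive}, and positive on curves inside $E$. So they are nef, and
$$0\leq(B-\varepsilon_rE)\cdot(A-\varepsilon_rE)^{n-1}=B\cdot A^{n-1}-r\varepsilon_r^n .$$

The next lemma is the key step.

\begin{lemma}
\label{lemma count}
Let $H$ be a very ample divisor on $X$, and let $\alpha\in N^1(X,\mathbb R)$ have volume one. For every $r\geq1$ there are a modification $\mu:Y\to X$ and an $r$-positive class $A$ on $Y$ with $A\leq\alpha+\varepsilon_rH$.
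\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_r$. As $r\varepsilon^n<1$, there is a $\mathbb Q$-divisor $D$ with $\alpha-D$ ample and $\vol(D)>r\varepsilon^n$. Vanishing to order $k=\lceil m\varepsilon\rceil$ at a point imposes at most $\binom{n+k-1}{n}\sim(m\varepsilon)^n/n!$ linear conditions. By the definition of the volume we can fix $m$ such that $mD$ is integral and
$$h^0(X,mD)>r\binom{n+k-1}{n}.$$
Let $\mu:Y\to X$ resolve the base ideal of $|mD|$, so that $\mu^*|mD|=|M|+F$ with $|M|$ free and $F$ effective. The class
$$A=\tfrac1mM+\varepsilon H$$
is nef, and $A\leq\alpha+\varepsilon H$.

We claim that for general $(x_1,\dots,x_r)\in Y^r$ and each $j$, some $M_j\in|M|$ satisfies
$$x_j\notin M_j,\qquad \mult_{x_i}M_j\geq k\quad\text{for all }i\neq j .$$
Fix $j$. For any choice of the points $x_i$ with $i\neq j$, the dimension count gives a divisor with these multiplicities, and $x_j$ can be any point outside it. So the tuples of distinct points for which $M_j$ exists are dense in $Y^r$. They form a constructible set, since the condition says that adding evaluation at $x_j$ to the evaluation of $(k-1)$-jets at the other points raises the rank. This set therefore contains a dense open set, and intersecting over $j$ proves the claim. We may also assume that $\mu$ is an isomorphism near each $x_i$.

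Let $C\subset Y$ be an irreducible curve. If it contains none of the points, then \eqref{eq positive} holds because $A$ is nef. If $x_j\in C$, then $C\not\subset M_j$, and so
$$M\cdot C\geq k\sum_{i\neq j}\mult_{x_i}C .$$
Some member of $|H|$ passes through $\mu(x_j)$ without containing the curve $\mu(C)$, and so
$$H\cdot C\geq\mult_{x_j}C .$$
Since $k/m\geq\varepsilon$, these two inequalities give \eqref{eq positive}.
\end{proof}

\subsection{Volume characterization}

We first construct a curve class which computes the volume.

\begin{proposition}
\label{prop optimal}
Let $\alpha\in N^1(X,\mathbb R)$ have volume one. There is $\gamma_\alpha\in\overline{\mathcal M}_{NS}$ such that
$$\alpha\cdot\gamma_\alpha\leq1\leq\beta\cdot\gamma_\alpha$$
for every $\beta\in N^1(X,\mathbb R)$ of volume one.
\end{proposition}

\begin{proof}
Fix a very ample $H$ such that $H+\alpha$ and $Q:=H-\alpha$ are ample. Take $\mu_r:Y_r\to X$ and $A_r\leq\alpha+\varepsilon_rH$ from Lemma \ref{lemma count}, and put
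$$\gamma_r=\mu_{r*}(A_r^{n-1})\in\overline{\mathcal M}_{NS}.$$
The classes $A_r$, $H$ and $Q$ are nef and $\leq2H$. By (F1), we have $0\leq L\cdot\gamma_r\leq L\cdot(2H)^{n-1}$ for every ample $L$ on $X$. Hence the sequence $(\gamma_r)$ is bounded. Let $\gamma_\alpha$ be the limit of a subsequence, along which all limits in $r$ will be taken.

Let $\vol(\beta)=1$. Lemma \ref{lemma count} gives an $r$-positive class $B_r\leq\beta+\varepsilon_rH$. On a modification carrying both $A_r$ and $B_r$, inequality \eqref{eq mixed} yields
$$(\beta+\varepsilon_rH)\cdot\gamma_r\geq B_r\cdot A_r^{n-1}\geq\frac r{r+1}.$$
In the limit, $\beta\cdot\gamma_\alpha\geq1$.

Now let $0<t\leq1$. Since $(A_r+tH)-tQ=A_r+t\alpha\leq(1+t)\alpha+\varepsilon_rH$, Lemma \ref{lemma siu} gives
\begin{align*}
\vol\big((1+t)\alpha+\varepsilon_rH\big)&\geq(A_r+tH)^n-nt\,(A_r+tH)^{n-1}\cdot Q\\
&\geq A_r^n+nt\,\alpha\cdot\gamma_r-ct^2 .
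\end{align*}
Here we can take $c=n4^nH^n$, because any product of $n$ factors among $A_r,H,Q$ lies between $0$ and $2^nH^n$. By \eqref{eq mixed} we have $A_r^n\geq r/(r+1)$, so in the limit
$$(1+t)^n\geq1+nt\,\alpha\cdot\gamma_\alpha-ct^2 .$$
Comparing first order terms as $t\to0$ gives $\alpha\cdot\gamma_\alpha\leq1$.
\end{proof}

The passage to $(\star)$ is formal and is the same for the three cones.

\begin{lemma}
\label{lemma formal}
Let $\mathcal C$ be $\mathcal M_{NS}$, $\mathcal G$ or $\mathcal B$. Suppose that each $\alpha\in N^1(X,\mathbb R)$ of volume one has the following properties:
\begin{enumerate}
\item[(a)] $\alpha\cdot\gamma\geq1$ for all $\gamma\in\mathcal C_1$;
\item[(b)] some $\gamma_\alpha\in\overline{\mathcal C}$ satisfies $\alpha\cdot\gamma_\alpha\leq1\leq\beta\cdot\gamma_\alpha$ for all test classes $\beta$.
\end{enumerate}
Then $(\star)$ holds for $\mathcal C$.
\end{lemma}

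\begin{proof}
Put $I(\alpha)=\inf_{\gamma\in\mathcal C_1}\max(\alpha\cdot\gamma,0)$. Suppose first that $\vol(\alpha)=1$, and fix $\sigma$ in the relative interior of $\mathcal C$. For $\delta>0$, the class $\gamma_\alpha+\delta\sigma$ lies in $\mathcal C$ and has $\mathfrak M\geq1$. Dividing it by a suitable number $\geq1$ puts it in $\mathcal C_1$, so $I(\alpha)\leq1+\delta\,\alpha\cdot\sigma$. Together with (a) this gives $I(\alpha)=1$. By homogeneity, $I=\vol^{1/n}$ wherever $\vol>0$.

Suppose now that $\vol(\alpha)=0$, and let $H$ be ample. Since $\alpha+sH$ is ample for large $s$, there is a largest $s_0\geq0$ with $\vol(\alpha+s_0H)=0$. For $s>s_0$,
$$0\leq I(\alpha)\leq I(\alpha+sH)=\vol(\alpha+sH)^{1/n}.$$
Letting $s$ decrease to $s_0$ gives $I(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} for $\mathcal M_{NS}$]
Property (a) holds by the definition of $\mathfrak M$, and (b) is Proposition \ref{prop optimal}. This proves $(\star)$.

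We deduce the duality. Let $\alpha$ be non-negative on $\mathcal M_{NS}$, and let $H$ be ample. By $(\star)$ we have $\vol(\alpha+sH)\geq\vol(sH)>0$ for all $s>0$, so $\alpha\in\mathcal E_{NS}$. Conversely, every class in $\mathcal E_{NS}$ is a limit of effective classes, hence non-negative on $\mathcal M_{NS}$. Thus $\mathcal E_{NS}=\mathcal M_{NS}^\vee$, and dualizing gives $\mathcal E_{NS}^\vee=\overline{\mathcal M}_{NS}$.
\end{proof}

\section{Characterizing volume by special metrics}

As usual, we regard $N^1(X,\mathbb R)$ and $N_1(X,\mathbb R)$ as subspaces of $H^{1,1}_{BC}(X,\mathbb R)$ and $H^{n-1,n-1}_{BC}(X,\mathbb R)$. We shall see that the same class $\gamma_\alpha$ works for $\mathcal B$ and $\mathcal G$.

\subsection{Technical preliminaries}

In the two lemmas below, $\mu:Y\to X$ is a modification and $A\in N^1(Y,\mathbb R)$ is nef.

\subsubsection{Smoothing in finitely many balls}

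The following statement is essentially due to Toma \cite{Tom10}, whose proof uses \cite{AB95} and the Hahn-Banach theorem.

\begin{lemma}
\label{lemma smoothing}
The class $\mu_*(A^{n-1})$ lies in $\overline{\mathcal B}$.
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $A$ is the hyperplane class of an embedding $Y\subset\mathbb P^N$. Let $Z\subset Y$ be the preimage of the closed set over which $\mu$ is not an isomorphism. As $\dim Z\leq n-1$, a general linear subspace $\Lambda\subset\mathbb P^N$ of codimension $n-1$ meets $Z$ in a finite set. Let $W\subset X$ be a finite disjoint union of coordinate balls containing $\mu(\Lambda\cap Z)$.

Average the currents $[g\Lambda]$, $g\in U(N+1)$, against a smooth probability density supported near the identity. Since $U(N+1)$ acts transitively, the result is a smooth closed semipositive form $\Theta$ in the class of $\Lambda$. Its support is as close to $\Lambda$ as we wish, so we may assume that the compact set $K=\mu(Z\cap\supp\Theta)$ lies in $W$. The closed positive current $S=\mu_*(\Theta|_Y)$ represents $\mu_*(A^{n-1})$. It is smooth off $\mu(Z)$ and vanishes near each point of $\mu(Z)\setminus K$. Hence it is smooth off $K$.

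By Hodge theory, $S=h+i\partial\bar\partial u$, where $h$ is harmonic and the real current $u$ is obtained from $S$ by applying Green's operator and differential operators. By elliptic regularity, $u$ is smooth off $K$. Take a cut-off function $\chi$ equal to $1$ near $K$ and supported in an open set $W'\Subset W$. Then $R=S-i\partial\bar\partial(\chi u)$ is smooth on $X$. Let $\rho_\delta$ be standard mollifiers in the coordinates of $W$. For small $\delta$,
$$S_\delta=R+i\partial\bar\partial\big((\chi u)*\rho_\delta\big)$$
is a smooth closed form in the class of $S$. Outside $W'$ it equals $S\geq0$. On $W'$ we have
$$S_\delta=S*\rho_\delta+(R-R*\rho_\delta),$$
where the first term is semipositive and the second tends uniformly to zero. So if $\omega$ is a K\"ahler form and $\eta>0$, then $S_\delta+\eta\omega^{n-1}$ is strictly positive for small $\delta$. Thus $\mu_*(A^{n-1})+\eta[\omega^{n-1}]\in\mathcal B$ for all $\eta>0$.
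\end{proof}

\subsubsection{Transcendental test classes}

Here we use Yau's theorem \cite{Yau78}: if $A$ is a K\"ahler class, then every smooth positive volume form of total mass $A^n$ equals $\omega^n$ for some K\"ahler form $\omega\in A$.

\begin{lemma}
\label{lemma yau}
Every pseudo-effective class $\beta\in H^{1,1}_{BC}(X,\mathbb R)$ satisfies
$$\beta\cdot\mu_*(A^{n-1})\geq\vol_{an}(\beta)^{\frac1n}(A^n)^{\frac{n-1}n}.$$
In particular $\vol_{an}(\beta)$ is finite.
\end{lemma}

\begin{proof}
We may assume that $A$ is ample. Let $T$ be the pull-back to $Y$ of a closed positive current in $\beta$. Pulling back does not change $\int T_{ac}^n$, since $\mu$ is an isomorphism off sets of measure zero. Write $T_{ac}^n=f\,dV$ for a smooth volume form $dV$. We may assume $\int f\,dV>0$.

Fix $\ell>0$, put $g=\min(f,\ell)$, and choose smooth functions $g_j>0$ converging to $g$ in $L^1$ and almost everywhere. Take K\"ahler forms $\omega_j\in A$ with $\omega_j^n=c_jg_j\,dV$, where $c_j=A^n/\int g_j\,dV$. The arithmetic-geometric mean inequality gives
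$$\beta\cdot\mu_*(A^{n-1})\geq\int_YT_{ac}\wedge\omega_j^{n-1}\geq\int_Yg^{\frac1n}(c_jg_j)^{\frac{n-1}n}dV .$$
By Fatou's lemma, the left side is at least $(\int g\,dV)^{1/n}(A^n)^{(n-1)/n}$. Now let $\ell\to\infty$ and take the supremum over the currents in $\beta$.
\end{proof}

\subsection{Volume characterization}

\begin{proof}[Proof of Theorem \ref{thm main} for $\mathcal B$ and $\mathcal G$]
Let $\vol(\alpha)=1$, and keep the notation of the proof of Proposition \ref{prop optimal}. Recall that $A_r^n\geq r/(r+1)$. We verify the two properties in Lemma \ref{lemma formal}.

(a) Let $\gamma\in\mathcal C_1$, and let $A$ be ample on $Y_r$. Pushing forward a K\"ahler form in $A$ shows that $\vol_{an}(\mu_{r*}A)\geq A^n$. Since $\mathfrak M(\gamma)=1$, it follows that $\mu_{r*}A\cdot\gamma\geq(A^n)^{1/n}$. Letting $A$ tend to $A_r$, we get
$$(\alpha+\varepsilon_rH)\cdot\gamma\geq\mu_{r*}A_r\cdot\gamma\geq\Big(\frac r{r+1}\Big)^{1/n}.$$
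Hence $\alpha\cdot\gamma\geq1$.

(b) We already know that $\alpha\cdot\gamma_\alpha\leq1$. By Lemma \ref{lemma yau}, every test class $\beta$ satisfies $\beta\cdot\gamma_r\geq(r/(r+1))^{(n-1)/n}$, so $\beta\cdot\gamma_\alpha\geq1$. By Lemma \ref{lemma smoothing}, $\gamma_\alpha\in\overline{\mathcal B}$. This settles $\mathcal B$. The natural map from Bott-Chern to Aeppli cohomology sends $\mathcal B$ into $\mathcal G$ and preserves the pairing with $H^{1,1}_{BC}(X,\mathbb R)$, so the image of $\gamma_\alpha$ works for $\mathcal G$.
\end{proof}

\section{Further discussions}

\subsection{Earlier inputs as consequences}

Besides the cone duality, two other inputs of the earlier proofs now follow. First, $(\star)$ presents $\vol^{1/n}$ on $\mathcal E_{NS}$ as an infimum of linear functions, so it is concave there. Second, let $\vol(\alpha)=1$ and choose $b>0$ with $H\leq b\alpha$. The nef classes $A_r/(1+b\varepsilon_r)$ are $\leq\alpha$, and by \eqref{eq mixed} their top self-intersections tend to $1$. This is Fujita's approximation theorem in its nef form.

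\subsection{The K\"ahler case}

A remark in \cite{Xia15} extends $(\star)$ to all $(1,1)$-classes on compact K\"ahler manifolds, assuming the transcendental Morse inequality that has since been proved in \cite{Tos26}. That extension is not part of Theorem \ref{thm main}. Our argument counts sections of line bundles and does not reprove it.

\begin{thebibliography}{BDPP13}

\bibitem[AB95]{AB95}
L. Alessandrini, G. Bassanelli, {\sl Modifications of compact balanced manifolds}, C. R. Acad. Sci. Paris {\bf 320} (1995), 1517-1522.

\bibitem[BDPP13]{BDPP13}
S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, {\sl The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201-248.

\bibitem[BFJ09]{BFJ09}
S. Boucksom, C. Favre, M. Jonsson, {\sl Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. {\bf 18} (2009), 279-308.

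\bibitem[Bou02]{Bou02}
S. Boucksom, {\sl On the volume of a line bundle}, Internat. J. Math. {\bf 13} (2002), 1043-1063.

\bibitem[DEL00]{DEL00}
J.-P. Demailly, L. Ein, R. Lazarsfeld, {\sl A subadditivity property of multiplier ideals}, Michigan Math. J. {\bf 48} (2000), 137-156.

\bibitem[Dem93]{Dem93}
J.-P. Demailly, {\sl A numerical criterion for very ample line bundles}, J. Differential Geom. {\bf 37} (1993), 323-374.

\bibitem[Fuj94]{Fuj94}
T. Fujita, {\sl Approximating Zariski decomposition of big line bundles}, Kodai Math. J. {\bf 17} (1994), 1-3.

\bibitem[K\"uc96]{Kuc96}
O. K\"uchle, {\sl Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier (Grenoble) {\bf 46} (1996), 63-71.

\bibitem[Laz04]{Laz04}
R. Lazarsfeld, {\sl Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[LM09]{LM09}
R. Lazarsfeld, M. Musta\c t\u a, {\sl Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783-835.

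\bibitem[LX19]{LX19}
B. Lehmann, J. Xiao, {\sl Positivity functions for curves on algebraic varieties}, Algebra Number Theory {\bf 13} (2019), 1243-1279.

\bibitem[Nak03]{Nak03}
M. Nakamaye, {\sl Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. {\bf 355} (2003), 551-566.

\bibitem[Tom10]{Tom10}
M. Toma, {\sl A note on the cone of mobile curves}, C. R. Math. Acad. Sci. Paris {\bf 348} (2010), 71-73.

\bibitem[Tos26]{Tos26}
V. Tosatti, {\sl Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153, 2026.

\bibitem[WN19]{WN19}
D. Witt Nystr\"om, {\sl Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S. Boucksom, J. Amer. Math. Soc. {\bf 32} (2019), 675-689.

\bibitem[Xia15]{Xia15}
J. Xiao, {\sl Characterizing volume via cone duality}, arXiv:1502.06450, 2015.

\bibitem[Yau78]{Yau78}
S.-T. Yau, {\sl On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339-411.

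\end{thebibliography}
\end{document}
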